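\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{From averaging to homogenization in periodic flows:\\ a general limit theorem and a sharp error bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a diffusion with a strong periodic incompressible drift in the plane. For every Lipschitz stream function, either some projection of the displacement stays bounded in mean square as the drift grows, or the displacement, normalized by the effective diffusivity, converges to a Brownian motion time changed by a local time. For non-degenerate cellular flows we bound the error of this approximation. The bound is uniform in time and is of optimal order on every time scale.
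\end{abstract}

\section{Introduction}

Let $H$ be a Lipschitz function on $\R^2$ with period one in each variable, and let $v=\nabla^\perp H=(-\partial_2H,\partial_1H)$. Given a large dilation $S$, consider the Cauchy problem
\begin{equation}\label{cauchy}
\partial_t\theta=A_\eps\theta,\qquad \theta(0,x)=f(S^{-1}x),\qquad\text{where}\quad A_\eps=\frac12\Delta+\frac1\eps\, v\cdot\nabla .
\end{equation}
Its solution is $\E f(S^{-1}X^{x,\eps}_t)$, where
\[
dX^{x,\eps}_t=\frac1\eps\, v(X^{x,\eps}_t)\,dt+dW_t,\qquad X_0^{x,\eps}=x .
\]
We write $\cT$ for the unit torus. We call the flow \emph{non-degenerate cellular} if $H$ is smooth with non-degenerate critical points, the set $\cL=\{H=0\}$ is connected, and each component of $\R^2\setminus\cL$ (a \emph{cell}) is bounded and contains exactly one critical point.

When $\eps\downarrow0$, the motion on $\cT$ averages along the streamlines and is described by a diffusion on a graph \cite{FW}. When $\eps$ is fixed and $S$ grows, the problem homogenizes. To describe this, let $w=(w_1,w_2)$ be the solution of $A_\eps w=0$ for which $w(x)-x$ is periodic and $w(0)=0$, and put $w_e=e\cdot w$. The effective diffusivity is the symmetric matrix $D_\eps$ given by
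\[
e\cdot D_\eps e=\int_{\cT}|\nabla w_e|^2\,dx .
\]
For non-degenerate cellular flows, $\eps^{1/2}D_\eps$ has a positive definite limit \cite{FP,Ko}.

The passage between the two regimes was first studied by Iyer, Komorowski, Novikov and Ryzhik \cite{IKNR}. Hairer, Koralov and Pajor-Gyulai \cite{HKP} then proved that, for non-degenerate cellular flows, $\eps^{1/4}X^{x,\eps}$ converges to a Brownian motion run with the local time of the graph diffusion at its interior vertex. Following the variance bounds of \cite{IN}, Hairer, Iyer, Koralov, Novikov and Pajor-Gyulai \cite{HIKNP} obtained a fractional kinetic limit for the same flows at times $\eps|\log\eps|\ll t\ll1$. Both limit theorems rest on the boundary layer analysis of \cite{Ko}, which needs non-degenerate critical points, and neither has a rate. For other flows, it was suggested in \cite{IKNR} that the transition should occur on the length scale set by the effective diffusivity.

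In this paper we remove the structural assumptions from the theorem of \cite{HKP}, and in the non-degenerate case we find the order of the error on all time scales. We first explain what replaces the graph.

A \emph{first integral} is a continuous function $\Phi\in H^1_{\rm loc}(\R^2)$ with $v\cdot\nabla\Phi=0$ almost everywhere. A function $\Phi$ has \emph{slope} $e\in\R^2$ if $\Phi(x)-e\cdot x$ is periodic. Let $\cF_0$ be the algebra of periodic first integrals. Identify two points of $\cT$ when no element of $\cF_0$ separates them. The quotient $G$ is a compact metrizable space. We denote the quotient map, extended periodically, by $\Gamma$, and the image of Lebesgue measure by $m$. Functions on $G$ will be viewed as periodic functions on $\R^2$ without further comment. By the Stone--Weierstrass theorem, $\cF_0$ is dense in $C(G)$. Hence
\[
\cE(f,g)=\frac12\int_{\cT}\nabla f\cdot\nabla g\,dx ,
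\]
defined on the closure $\cF$ of $\cF_0$ in $H^1(\cT)$, is a regular Dirichlet form on $L^2(G,m)$. We shall see that it corresponds to a Feller diffusion $Y^y_t$, $y\in G$. For a non-degenerate cellular flow, $G$ is the Reeb graph and $Y$ is the process of \cite{FW}.

\begin{definition}\label{def:L}
Let $O\in G$, and suppose that some $g\in\cF_0$ satisfies $\cE(g,f)+\int gf\,dm=f(O)$ for all $f\in\cF_0$. The local time $L^y_t$ of $Y^y$ at $O$ is the continuous additive functional with Revuz measure $\delta_O$. It is characterized by $\E\int_0^\infty e^{-t}dL^y_t=g(y)$.
\end{definition}

Let $\tilde W$ be a standard planar Brownian motion independent of $Y$. Our first result holds for every Lipschitz periodic $H$.

\begin{theorem}\label{thm:limit}
The following alternative holds.
\begin{enumerate}
\item[(a)] If some first integral has slope $e\ne0$, then $e\cdot D_\eps e\le C$ and $\E|e\cdot(X^{x,\eps}_t-x)|^2\le C(1+t)$, with $C$ independent of $\eps$, $x$ and $t$.
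\item[(b)] Otherwise, both eigenvalues of $D_\eps$ tend to infinity as $\eps\downarrow0$. There is a point $O\in G$ at which $Y$ has a local time $L$, and for each $x$,
\[
\Big(D_\eps^{-1/2}(X^{x,\eps}_t-x),\ \Gamma(X^{x,\eps}_t)\Big)_{t\ge0}\ \Longrightarrow\ \Big(\tilde W_{L^{\Gamma(x)}_t},\ Y^{\Gamma(x)}_t\Big)_{t\ge0}
\]
in $C([0,\infty);\R^2\times G)$.
\end{enumerate}
Case (b) occurs whenever some level set of $H$ has measure zero and all the components of its complement are bounded.
\end{theorem}

\begin{remark}
In case (a), any normalization that diverges in all directions produces a degenerate limit, so the hypothesis of (b) cannot be weakened. Case (b) contains the main theorem of \cite{HKP}. It also covers degenerate saddles, infinitely many cells per period, and no-slip walls as in \cite{YPP}, for example $H=s(x_1)s(x_2)$ with $s(r)=\sin(2\pi r)|\sin(2\pi r)|$. The two eigenvalues of $D_\eps$ need not be comparable. The theorem confirms the suggestion of \cite{IKNR} at the level of the process. (It was formulated there for the principal eigenvalue, which we do not treat.)
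\end{remark}

For the second result, put
\[
\ell(t)=t+\sqrt{t/\log(2+1/t)},\qquad N_\eps(t)=\eps^{-1/2}\ell(t),
\]
and
\[
\Delta_\eps(t,k)=\sup_{x\in\R^2}\Big|\E\exp\big(ik\cdot(X^{x,\eps}_t-x)\big)-\E\exp\big(ik\cdot D_\eps^{1/2}\tilde W_{L^{\Gamma(x)}_t}\big)\Big| .
\]

\begin{theorem}\label{thm:rate}
Let the flow be non-degenerate cellular. There are $c,C>0$ such that the following hold for all sufficiently small $\eps$.
\begin{enumerate}
\item $\Delta_\eps(t,k)\le C|k|$ for all $t\ge0$ and all $k\in\R^2$.
\item If $s\ge\eps|\log\eps|$ and $|k|\le cN_\eps(s)^{-1/2}$, then $\sup_{t\in[s,2s]}\Delta_\eps(t,k)\ge c|k|$.
\end{enumerate}
\end{theorem}

In other words, the error is of the size of one cell at all times. A particle that starts on $\cL$ travels a distance of order $N_\eps(t)^{1/2}$. Taking $k=\xi N_\eps(t)^{-1/2}$, we see that the normalized displacement is approximated at the rate $N_\eps(t)^{-1/2}$, and that no better rate holds uniformly in $x$. The rate tends to zero throughout the range $t\gg\eps|\log\eps|$, which includes the time scales of \cite{HIKNP}. On the transition scale of \cite{HKP} it is $\eps^{1/4}$, and in the homogenization regime it is $\eps^{1/4}t^{-1/2}$. The only earlier estimate of this kind that we know is the bound in \cite{IKNR} for the mean exit time of the sine flow from a disc, in the homogenization regime.

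\begin{remark}
Theorem~\ref{thm:rate} compares characteristic functions at a single time. We do not prove a corresponding bound in a Wasserstein distance or on path space. It uses the exact matrix $D_\eps$, as any bound that is uniform in time must, and we give no rate for the convergence of $\eps^{1/2}D_\eps$.
\end{remark}

In terms of the equation, the results read as follows.

\begin{theorem}\label{thm:pde}
Let $\theta$ solve \eqref{cauchy}, and let $\bar\theta(t,x)=\E f\big(S^{-1}(x+D_\eps^{1/2}\tilde W_{L_t^{\Gamma(x)}})\big)$.
\begin{enumerate}
\item (General flows) In case (b) of Theorem~\ref{thm:limit}, let $S=D_\eps^{1/2}$ and let $f$ be bounded and uniformly continuous. Then $\theta-\bar\theta\to0$ as $\eps\downarrow0$, uniformly on $[0,T]\times\R^2$ for each $T$.
\item (Non-degenerate cellular flows) Let $S=R\cdot{\rm Id}$ and $f(x)=\int e^{i\xi\cdot x}\hat f(\xi)\,d\xi$ with $\hat f\in L^1$. For all small $\eps$ and all $R>0$,
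\[
\sup_{t\ge0,\ x\in\R^2}|\theta-\bar\theta|\le\frac CR\int|\xi|\,|\hat f(\xi)|\,d\xi .
\]
\end{enumerate}
\end{theorem}

Our proofs work with the martingale $w(X^{x,\eps}_t)$ in place of an excursion decomposition, and they borrow several tools. The drift-independent estimates in Lemma~\ref{lem:apriori} go back to \cite{BKNR,SSSZ,GSV}. The link between bounded effective diffusivity and first integrals with a slope is known \cite{FP,RZ}. Dirichlet forms were applied to averaging in \cite{BvR,BRa}. An energy measure that turns into a term of order zero is familiar from Tartar's work on oscillating drifts, see \cite{BG}. In Section~\ref{sec:osc} we use an inequality of Heinze \cite{He} and boundary layer test functions like those of \cite{FP}, and we remove a logarithm from oscillation estimates of the type found in \cite{FKR,IKNR}.

The plan is as follows. Section~\ref{sec:harm} shows that the normalized energy of $w$ concentrates at one point of $G$, and Section~\ref{sec:limit} deduces Theorem~\ref{thm:limit}. Section~\ref{sec:osc} gives a sharp averaging estimate for elliptic equations, which leads to Theorem~\ref{thm:rate} in Section~\ref{sec:rate}. Theorem~\ref{thm:pde} is proved in Section~\ref{sec:pde}.

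\section{Harmonic coordinates when the flow is arbitrary}\label{sec:harm}

We write $A=A_\eps$ and $A^*=\frac12\Delta-\eps^{-1}v\cdot\nabla$. Solutions of elliptic equations belong to $W^{2,p}_{\rm loc}$ for all $p<\infty$, so It\^o's formula applies to them. Integrals and norms of periodic quantities are taken over $\cT$. The constants $c,C$ never depend on $\eps$. We often use that $\int f\,v\cdot\nabla g=0$ if $f=g$ or if $f$ is a first integral, provided that $f,g$ are periodic or $f$ has compact support. The aim of this section is the following statement.

\begin{theorem}\label{thm:conc}
Suppose that no first integral has a non-zero slope. Then $D_\eps^{-1/2}\to0$, and there is $O\in G$ with the following property. For every $\xi\in\R^2$, the function $u=\xi\cdot D_\eps^{-1/2}w$ tends to zero locally uniformly as $\eps\downarrow0$, and
\begin{equation}\label{conc}
\int|\nabla u|^2\phi\,dx\to|\xi|^2\phi(O),\qquad\phi\in C(G).
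\end{equation}
\end{theorem}

We begin with two consequences of $Aw_e=0$. If $\Phi\in H^1_{\rm loc}$ has slope $e$, testing against $w_e-\Phi$ gives
\begin{equation}\label{ident}
\|\nabla w_e\|_2^2=\int\nabla w_e\cdot\nabla\Phi+\frac2\eps\int(w_e-\Phi)\,v\cdot\nabla\Phi .
\end{equation}
If $\zeta$ is a compactly supported first integral and $a$ is a constant, testing against $\zeta^2(w_e-a)$ gives
\begin{equation}\label{cacc}
\int_{\R^2}\zeta^2|\nabla w_e|^2\le4\int_{\R^2}(w_e-a)^2|\nabla\zeta|^2 .
\end{equation}

\begin{lemma}\label{lem:apriori}
Let $g$ be real, with $Ag$ locally bounded. For every bounded open set $\Omega$, and all concentric discs $B_r\subset B_R$,
\begin{gather}
\sup_\Omega g\le\sup_{\partial\Omega}g+C|\Omega|\,\|Ag\|_{L^\infty(\Omega)},\label{maxp}\\
\osc_{B_r}g\le C(\log(R/r))^{-1/2}\|\nabla g\|_{L^2(B_R)}+CR^2\|Ag\|_{L^\infty(B_R)}.\label{modulus}
\end{gather}
Suppose that $\eps_n\to0$, that $g_n(0)$ is bounded, that $\nabla g_n$ is bounded in $L^2_{\rm loc}$, and that $A_{\eps_n}g_n$ is bounded in $L^\infty_{\rm loc}$. Then a subsequence of $g_n$ converges to a first integral, locally uniformly and weakly in $H^1_{\rm loc}$.
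\end{lemma}

\begin{proof}
For $s>\sup_{\partial\Omega}g$, let $g_s=(g-s)_+1_\Omega$, $I(s)=\int g_s$, and $M=\|Ag\|_{L^\infty(\Omega)}$. Testing against $g_s$ gives $\|\nabla g_s\|_2^2\le2MI$. The Faber--Krahn inequality gives $I\le C|\{g_s>0\}|\,\|\nabla g_s\|_2$. Hence $I\le CM(I')^2$ almost everywhere, and $I\le CM|\Omega|^2$. Thus $\sqrt I$ reaches zero within a distance $CM|\Omega|$, which is \eqref{maxp}.

By the Cauchy--Schwarz inequality in polar coordinates, the oscillation of $g$ on some circle of radius between $r$ and $R$ is bounded by the first term in \eqref{modulus}. Applying \eqref{maxp} to $\pm g$ inside this circle proves \eqref{modulus}. With $R=\sqrt r$ we get equicontinuity of the $g_n$. Finally, $v\cdot\nabla g_n=\eps_n(A_{\eps_n}g_n-\frac12\Delta g_n)$ tends to zero as a distribution.
\end{proof}

The next lemma singles out one value of each periodic first integral. A similar median appears in the study of quasi-states on the torus \cite{Za}.

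\begin{lemma}\label{lem:median}
Suppose that no first integral has a non-zero slope. For each real $f\in\cF_0$ there is a number $c(f)$ such that, for every $r>0$, each of the sets $\{f\ge c(f)+r\}$ and $\{f\le c(f)-r\}$ is the union of the pairwise disjoint integer translates of a compact set.
\end{lemma}

\begin{proof}
Call an open subset of $\cT$ \emph{trivial} if all loops in it are contractible in $\cT$. Each component of a trivial set lifts homeomorphically to $\R^2$, and a compact subset meets finitely many components. Hence the preimage of such a compact subset has the form in the statement. Let
\[
c_+=\inf\{a:\{f>a\}\text{ is trivial}\},\qquad c_-=\sup\{a:\{f<a\}\text{ is trivial}\}.
\]
It suffices to show that $c_+\le c_-$, since we may then take $c(f)=c_+$.

Suppose that $c_-<a<b<c_+$. Then each of $\{f<a\}$ and $\{f>b\}$ contains a non-contractible simple closed polygon. These two disjoint curves cut $\cT$ into two annuli. Define a map $\cT\to\R/\mathbb Z$ to be $\min\{1,(f-a)_+/(b-a)\}$ on one annulus and $0$ on the other. It is constant near both curves, and it has degree $\pm1$ along a loop that crosses each annulus once. Its lift is a first integral with a non-zero slope, a contradiction.
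\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
If $e_n\cdot D_{\eps_n}e_n$ were bounded along unit vectors $e_n$ and $\eps_n\to0$, Lemma~\ref{lem:apriori} applied to $w_{e_n}$ would produce a first integral with a unit slope. Hence $D_\eps^{-1/2}\to0$.

We have $Au=0$, $u(0)=0$ and $\|\nabla u\|_2=|\xi|$, and the slope of $u$ tends to zero. So $u$ is locally uniformly precompact, and each limit point $u_0$ lies in $\cF_0$. By \eqref{maxp}, $\pm u_0$ satisfy the maximum principle on bounded open sets. By Lemma~\ref{lem:median}, the components of $\{u_0>c(u_0)+r\}$ and $\{u_0<c(u_0)-r\}$ are bounded, so these sets are empty. Thus $u_0$ is constant, and $u_0=0$.

Let $|\xi|=1$, and let $\mu$ be a weak limit point of the probability measures $|\nabla u|^2dx$ on $\cT$. For real $f\in\cF_0$ and $r>0$, Lemma~\ref{lem:median} shows that $(f-c(f)-r)_+$ is the sum of disjointly supported translates of a compactly supported first integral. By \eqref{cacc} and the convergence $u\to0$, it vanishes $\mu$-almost everywhere. The same is true of $(c(f)-r-f)_+$. Hence $f=c(f)$ on the support of $\mu$, for every real $f\in\cF_0$. These equalities determine a single point $O\in G$, which depends neither on $\xi$ nor on the subsequence.
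\end{proof}

\section{Proof of Theorem~\ref{thm:limit}}\label{sec:limit}

We first dispose of case (a) and of the last assertion. For case (b) we prove convergence of resolvents, construct $Y$ and $L$, and then pass to the processes.

\medskip
\noindent\emph{Case (a).} If $\Phi$ is a first integral with slope $e$, then \eqref{ident} gives $\|\nabla w_e\|_2\le\|\nabla\Phi\|_2$. By \eqref{modulus}, $|w_e(x)-e\cdot x|\le C$. Let
\[
g(x)=\E\int_0^\infty e^{-t}|\nabla w_e|^2(X^{x,\eps}_t)\,dt,\qquad\text{so that}\quad g-Ag=|\nabla w_e|^2 .
\]
Then $g\ge0$, $\int g\le C$ and $\|\nabla g\|_2^2\le C\|g\|_\infty$. Let $x_0$ be a maximum point of $g$. The function $\tilde g=g+(w_e-w_e(x_0))^2$ satisfies $A\tilde g=g$. Apply \eqref{modulus} to $\tilde g$ around $x_0$, with a small fixed $R$ and $r=R/2$. Since $\min_{B_r}g\le C$, we get $\|g\|_\infty\le C(1+\|g\|_\infty^{1/2})+\frac12\|g\|_\infty$. Thus $g\le C$. By the Markov property, the martingale $w_e(X^{x,\eps}_t)$ has variance at most $C(1+t)$, which proves (a).

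\medskip
\noindent\emph{The sufficient condition.} Let $\{H=a\}$ be a null set whose complement has bounded components, and let $\Phi$ be a first integral with slope $e$. For a component $U$, put $\zeta=\min\{1,|H-a|/r\}1_U$. The field $\nabla^\perp\Phi$ is divergence free and orthogonal to $\nabla H$, so
\[
\int\zeta\,\nabla^\perp\Phi\,dx=-\int x\,(\nabla\zeta\cdot\nabla^\perp\Phi)\,dx=0 .
\]
Letting $r\downarrow0$ gives $\int_U\nabla\Phi=0$. Summing over the components modulo translations gives $e=\int_\cT\nabla\Phi=0$.

\medskip
From now on we are in case (b). Fix $\xi\in\R^2$, let $u$ be as in Theorem~\ref{thm:conc}, and put $\kappa=|\xi|^2/2$. Consider the contraction semigroup on $C(\cT;\mathbb C)$ given by
\[
S^{\eps,\xi}_t\phi(x)=\E\big[e^{i(u(X^{x,\eps}_t)-u(x))}\phi(X^{x,\eps}_t)\big].
\]

\begin{lemma}\label{lem:res}
For $\phi\in C(G)$ and $\lambda>0$, the functions $F_\eps=\int_0^\infty e^{-\lambda t}S^{\eps,\xi}_t\phi\,dt$ converge uniformly and in $H^1(\cT)$. The limit $F=R^\kappa_\lambda\phi$ is the unique element of $\cF_0$ such that
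\begin{equation}\label{limres}
\cE(F,f)+\lambda\int Ff\,dm+\kappa F(O)f(O)=\int\phi f\,dm,\qquad f\in\cF_0 .
\end{equation}
\end{lemma}

\begin{proof}
The function $g_\eps=e^{iu}F_\eps$ solves $(\lambda-A)g_\eps=e^{iu}\phi$. Hence
\[
\|g_\eps\|_\infty\le\|\phi\|_\infty/\lambda,\qquad\|Ag_\eps\|_\infty\le2\|\phi\|_\infty,\qquad\|\nabla g_\eps\|_2^2\le2\|\phi\|_\infty^2/\lambda .
\]
By Lemma~\ref{lem:apriori} and Theorem~\ref{thm:conc}, along a subsequence $F_\eps$ converges uniformly and weakly in $H^1$ to some $F\in\cF_0$. Since $Au=0$,
\begin{equation}\label{Feps}
\lambda F_\eps-AF_\eps-i\nabla u\cdot\nabla F_\eps+\tfrac12|\nabla u|^2F_\eps=\phi .
\end{equation}
In particular, $AF_\eps$ is bounded in $L^1$. Put $Z=F_\eps-F$. As $v\cdot\nabla F=0$, we have
\[
\tfrac12\|\nabla Z\|_2^2=-\re\int\bar Z\,AF_\eps-\tfrac12\re\int\nabla F\cdot\nabla\bar Z\to0 .
\]
Now test \eqref{Feps} against $f\in\cF_0$. The drift term vanishes. The term $\int f\,\nabla u\cdot\nabla F_\eps$ tends to zero, because $\nabla F_\eps$ converges strongly in $L^2$ and $\nabla u$ tends weakly to zero. By \eqref{conc}, the last term on the left tends to $\kappa F(O)f(O)$. This gives \eqref{limres}. Its solution is unique, so the whole family converges.
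\end{proof}

\noindent\emph{The process $Y$.} By Lemma~\ref{lem:res} with $\xi=0$, the resolvent $R_\lambda=R^0_\lambda$ of $\cE$ is a Markov resolvent on $C(G)$. Let us check that it is strongly continuous. Take a real $f\in\cF_0$ and put $F=\lambda R_\lambda f$. By the spectral theorem, $\|\nabla F\|_2\le\|\nabla f\|_2$, and $\lambda\|F-f\|_2^2\to0$ as $\lambda\to\infty$. Pass to the limit $\eps\downarrow0$ in \eqref{modulus}, with $R=a\lambda^{-1/2}$ and $r=aR$, where $0<a<1$. This gives
\[
|F(x)-f(x)|\le\frac{C\|\nabla f\|_2}{\sqrt{\log(1/a)}}+Ca^2\|f\|_\infty+\osc_{B_r(x)}f+\frac{\sqrt\lambda}{a^2}\|F-f\|_2 .
\]
Letting $\lambda\to\infty$ and then $a\downarrow0$, we find that $F\to f$ uniformly. So $R_\lambda$ is the resolvent of a Feller process $Y$.

The kernel of $R_\lambda$ is absolutely continuous with respect to $m$. Indeed, let continuous functions $\phi_n$ decrease to the indicator of a compact null set. Then $R_\lambda\phi_n$ is equicontinuous by \eqref{modulus} and tends to zero in $L^2$, hence uniformly.

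\medskip
\noindent\emph{The local time.} Let $\kappa>0$ and $F=R^\kappa_\lambda1$. Then $F(O)\neq0$, since otherwise \eqref{limres} would give $F=1/\lambda$. The function $g_\lambda=(\lambda^{-1}-F)/(\kappa F(O))$ belongs to $\cF_0$ and satisfies
\[
\cE(g_\lambda,f)+\lambda\int g_\lambda f\,dm=f(O),\qquad f\in\cF_0 .
\]
Thus $\delta_O$ is a finite measure of finite energy with a bounded continuous potential. For a symmetric process with an absolutely continuous resolvent, such a measure is the Revuz measure of a continuous additive functional defined for every starting point \cite[Section 5.1]{FOT}. This is the local time $L$. It increases only at $O$, and $\E\int_0^\infty e^{-\lambda t}dL^y_t=g_\lambda(y)$.

Let $\bar S^\kappa_t\phi(y)=\E[e^{-\kappa L^y_t}\phi(Y^y_t)]$. By the Markov property, its resolvent applied to $\phi$ is the unique solution of $F=R_\lambda\phi-\kappa F(O)g_\lambda$. By \eqref{limres}, this solution is $R^\kappa_\lambda\phi$. Also $g_\lambda=g_1-(\lambda-1)R_\lambda g_1\to0$ uniformly as $\lambda\to\infty$. Hence $\bar S^\kappa_t$ is a strongly continuous semigroup on $C(G)$.

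\medskip
\noindent\emph{Convergence.} By the Trotter--Kato theorem \cite[Theorem 1.6.1]{EK}, convergence of the resolvents implies convergence of the semigroups:
\begin{equation}\label{semigroup}
\sup_{t\le T}\|S^{\eps,\xi}_t\phi-\bar S^\kappa_t\phi\|_\infty\to0,\qquad\phi\in C(G),\ T>0 .
\end{equation}
Put $M_t=D_\eps^{-1/2}(w(X^{x,\eps}_t)-w(x))$, and note that $\bar S^\kappa_t\phi(y)=\E[\exp(i\xi\cdot\tilde W_{L^y_t})\phi(Y^y_t)]$. Iterating \eqref{semigroup} with the Markov property, we see that the finite dimensional distributions of $(M,\Gamma(X^{x,\eps}))$ converge to those of $(\tilde W_L,Y)$.

Apply \eqref{semigroup} with $\phi=1$, and also with $\xi=0$ to real functions $\phi$ and $\phi^2$. It follows that the increments of $M$ and of $\phi(X^{x,\eps})$ over a short time are small in probability, uniformly in $x$ and in small $\eps$. The strong Markov property and Aldous' criterion give tightness. The processes are continuous, so the limit is continuous as well, and the convergence takes place in $C([0,\infty);\R^2\times G)$.

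Finally, the periodic function $D_\eps^{-1/2}(w(x)-x)$ tends to zero uniformly by Theorem~\ref{thm:conc}. We may therefore replace $M_t$ by $D_\eps^{-1/2}(X^{x,\eps}_t-x)$. \qed

\section{Oscillation of solutions near the separatrix}\label{sec:osc}

In this section and the next, the flow is non-degenerate cellular and $\eps$ is small. Put
\[
\delta=\sqrt\eps,\qquad t_\eps=\eps|\log\eps|,\qquad h=|H| .
\]
For a cell $U$, let $h_U=\max_Uh$, $U_r=U\cap\{h>r\}$ and $\gamma_r=U\cap\{h=r\}$. The streamlines $\gamma_r$ have bounded length, and
\[
q(r)=\oint_{\gamma_r}|\nabla H|\,dl\asymp h_U-r,\qquad T(r)=\oint_{\gamma_r}\frac{dl}{|\nabla H|}\asymp\log(2+1/r).
\]
Let $K$ be the union of the sets $U_{h_U/2}$.

Elements of $\cF_0$ are constant on each $\gamma_r$, and therefore on the connected set $\cL$. So $G$ is a star with one edge for each cell of $\cT$, and Lemma~\ref{lem:median} shows that $O=\Gamma(\cL)$. On each edge, $dm=T\,dh$ and the energy is $\frac12\int q|f'|^2dh$. If $\rho$ is constant on the streamlines of $U$, define
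\[
\cG\rho(r)=2\int_0^r\frac1{q(r')}\int_{U_{r'}}\rho\,dx\,dr' .
\]
This is the solution of the averaged Poisson equation in $U$ that vanishes on $\partial U$.

A function $f$ is \emph{$k$-periodic} if $f(x+z)=e^{ik\cdot z}f(x)$ for $z\in\mathbb Z^2$. We call $g$ \emph{admissible} if $Ag=-\rho$, where $\rho$ is bounded and constant on each $\gamma_r$, and if $\nabla g$ and $\rho$ are $k$-periodic for some $k$. For such $g$ put
\[
\eta=\delta^{1/2}\|\nabla g\|_2+t_\eps\|\rho\|_\infty .
\]

\begin{theorem}\label{thm:cell}
Fix $x_0\in\cL$ and a cell $U$. For every admissible $g$,
\[
\sup_U|g-g(x_0)-\cG\rho|\le C\big(\eta+\delta\|\rho\|_{L^\infty(K)}\big).
\]
\end{theorem}

Multiply the equation by $v\cdot\nabla\bar g$ and integrate over $\cT$. The term with $\rho$ vanishes, and an integration by parts gives Heinze's inequality
\begin{equation}\label{heinze}
\|v\cdot\nabla g\|_2^2=\frac\eps2\re\sum_j\int\partial_jg\,(\partial_jv\cdot\nabla\bar g)\le C\eps\|\nabla g\|_2^2 .
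\end{equation}
The main step is the following lemma.

\begin{lemma}\label{lem:osc}
The oscillation of an admissible $g$ is at most $C\eta$ on each streamline $\gamma_r$ with $r\le h_U/2$, and on each fixed bounded part of $\cL$.
\end{lemma}

We first explain how it yields the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:cell}]
Assume that $H>0$ in $U$. Let $o(r)=\osc_{\gamma_r}g$ and $M(r)=q(r)^{-1}\oint_{\gamma_r}g|\nabla H|\,dl$. Integrating the equation over $U_r$ gives $\oint_{\gamma_r}\nabla g\cdot\nabla H\,|\nabla H|^{-1}dl=q\,(\cG\rho)'$. Differentiating $qM=-\int_{U_r}\operatorname{div}(g\nabla H)$ and $q=-\int_{U_r}\Delta H$, we obtain
\[
q\,(M-\cG\rho)'=\oint_{\gamma_r}(g-M)\frac{\Delta H}{|\nabla H|}\,dl,\qquad\text{so that}\quad|(M-\cG\rho)'|\le\frac{CT\,o}{q}.
\]
By Lemma~\ref{lem:osc}, $|M(0+)-g(x_0)|\le C\eta$, and $o\le C\eta$ on $(0,h_U/2]$. Since $T$ is integrable, the claim follows outside $K$.

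On $[h_U/2,h_U)$ the period $T$ is bounded, so \eqref{heinze} gives $\int_{h_U/2}^{h_U}o^2dr\le C\delta\eta^2$. By the Cauchy--Schwarz inequality, $\int_{h_U/2}^{h_U-\delta}(o/q)\,dr\le C\eta$. Moreover, every subinterval of length $\delta$ contains a level with $o\le C\eta$. Hence $K\cap U$ can be cut along streamlines into annuli and one disc, each of width at most $C\delta$ in $h$, on whose boundaries $|g-g(x_0)-\cG\rho|\le C\eta$. Each piece has area at most $C\delta$, and $|(\cG\rho)'|\le C\|\rho\|_{L^\infty(K)}$ on $K$. We conclude by applying \eqref{maxp} in each piece.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:osc}]
\emph{Step 1: away from critical points.} Near a regular point use coordinates $(z,\vartheta)$, where $z=H/\delta$ and $v\cdot\nabla\vartheta=1$. In such a chart, by \eqref{heinze},
\[
\iint\big(|\partial_zg|^2+|\partial_\vartheta g|^2\big)\,dz\,d\vartheta\le C\delta\int\big(|\nabla g|^2+\eps^{-1}|v\cdot\nabla g|^2\big)\,dx\le C\eta^2 .
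\]
Let $J$ be a compact interval inside the range of $\vartheta$. By Fubini's theorem, each rectangle $[z_0,z_0+1]\times J$ lies in a larger rectangle, of height at most $3$, on whose boundary the oscillation of $g$ is at most $C\eta$. The mean exit time from the larger rectangle is at most $C\eps$, because $A\vartheta=\eps^{-1}+O(1)$. By It\^o's formula, the oscillation inside it is also at most $C\eta$. Chaining these bounds gives
\begin{equation}\label{chain}
|g(x)-g(x')|\le C\eta\,(1+\delta^{-1}\osc_\gamma H)
\end{equation}
whenever $x$ and $x'$ are joined by a path $\gamma$ of bounded length that stays a fixed distance away from the critical points.

\emph{Step 2: the two ends of an arc passing a saddle.} Near a saddle choose coordinates $y\in[-2r_0,2r_0]^2$ in which
\[
H=y_1y_2,\qquad v\cdot\nabla=j(y)(y_1\partial_{y_1}-y_2\partial_{y_2}),\qquad j>0 .
\]
Let $\cQ=(-r_0,r_0)^2$. In each closed quadrant, the level $h=r\in[0,r_0^2/2]$ meets $\partial\cQ$ at two points $p,p'$. We claim that
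\begin{equation}\label{jump}
|g(p)-g(p')|\le C\eta .
\end{equation}
Consider the first quadrant. Take $0\le\zeta\in C_c^\infty(0,1)$ with integral one, and a smooth non-increasing $\chi$ with $\chi=1$ on $[0,r_0]$ and $\chi=0$ near $2r_0$. Put $\varphi=\zeta((H-r)/\delta)\chi(y_1)\chi(y_2)$ in this quadrant and $\varphi=0$ elsewhere. Then $\|\nabla\varphi\|_2^2\le C/\delta$ and $\|\varphi\|_1\le C\delta|\log\delta|$.

The function $v\cdot\nabla\varphi$ is the sum of two functions of constant sign, with integrals $\delta$ and $-\delta$. By \eqref{chain}, $g=g(p)+O(\eta)$ on the support of one and $g=g(p')+O(\eta)$ on the support of the other. The equation gives
\[
\Big|\int g\,v\cdot\nabla\varphi\Big|\le\eps\big(\|\nabla g\|_2\|\nabla\varphi\|_2+\|\rho\|_\infty\|\varphi\|_1\big)\le C\delta\eta ,
\]
and \eqref{jump} follows.

Now let $x'\in\partial\cQ$ be arbitrary. We move along the sides of $\cQ$ using \eqref{chain}, and apply \eqref{jump} at level $r$ or at level $0$. This shows that
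\begin{equation}\label{box}
|g(x')-g(p)|\le C\eta\,(1+d(p,x')/\delta),
\end{equation}
where $d(p,x')=|H(p)-H(x')|$ if $x'$ is in the same closed quadrant as $p$, and $d(p,x')=h(p)+h(x')$ otherwise.

\emph{Step 3: the interior of the arc.} Let $x\in\cQ$ lie on the arc between $p$ and $p'$. Write $X=X^{x,\eps}$, and let $\tau$ be its exit time from $\cQ$. With $a>0$ and $s=y_1^2/(a\eps)$,
\[
A\log(y_1^2+a\eps)=\frac1\eps\Big(\frac{2js}{1+s}+\frac{|\nabla y_1|^2(1-s)}{a(1+s)^2}\Big)+O(\eps^{-1/2}).
\]
For a large fixed $a$, this is at least $c/\eps$. Hence $\E\tau\le Ct_\eps$. Next, $A(y_1^2-y_2^2)=2\eps^{-1}j|y|^2+O(1)$ and $|\nabla H|\le C|y|$, so $\E\int_0^\tau|\nabla H|^2(X_t)\,dt\le C\eps$. Since $AH=\frac12\Delta H$ is bounded, Doob's inequality yields
\begin{equation}\label{Hmove}
\E\sup_{t\le\tau}|H(X_t)-H(x)|\le C\delta .
\end{equation}
The process cannot change quadrant without meeting $\cL$, so $d(p,X_\tau)$ is at most three times this supremum. By \eqref{box},
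\[
|g(x)-g(p)|\le\E|g(X_\tau)-g(p)|+\|\rho\|_\infty\E\tau\le C\eta .
\]
Each set in the statement is a connected union, or part of one, of a bounded number of such arcs and of arcs to which \eqref{chain} applies. This proves the lemma.
\end{proof}

We end the section with estimates on the harmonic coordinates. Let $w^*$ be defined like $w$, with $A^*$ in place of $A$. Taking $\Phi=w^*_e$ in \eqref{ident} and using $2\eps^{-1}v\cdot\nabla w_e^*=\Delta w_e^*$, we find that
\begin{equation}\label{adj}
\|\nabla w^*_e\|_2^2=\|\nabla w_e\|_2^2=e\cdot D_\eps e .
\end{equation}

\begin{lemma}\label{lem:corr}
For unit vectors $e$, all cells $U$ and $0<r<h_U$,
\[
e\cdot D_\eps e\asymp\frac1\delta,\qquad|w_e(x)-e\cdot x|\le C,\qquad\int_{U_r}|\nabla w_e|^2\le\frac Cr,\qquad\osc_{U_r}w_e\le C\Big(\frac\delta r\Big)^{1/4}.
\]
The same bounds hold for $w^*_e$.
\end{lemma}

\begin{proof}
Let $\nu=\|\nabla w_e\|_2$. By Theorem~\ref{thm:cell}, the oscillation of $w_e$ on a fixed bounded set is at most $C\delta^{1/2}\nu$. As $w_e$ has a unit slope, $\nu\ge c\delta^{-1/2}$.

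For the upper bound, let $x_U$ be the critical point in $U$ and let $\zeta=(1-h/\delta)_+$. Define $\Phi=\zeta\,e\cdot x+(1-\zeta)\,e\cdot x_U$ in each cell $U$. Then
\[
\|\nabla\Phi\|_2^2\le C/\delta,\qquad\|v\cdot\nabla\Phi\|_1\le C\delta,\qquad\|w_e-\Phi\|_\infty\le C\delta^{1/2}\nu .
\]
So \eqref{ident} gives $\nu^2\le C\delta^{-1/2}\nu$. This proves the first two bounds. The third is \eqref{cacc} with the cut-off $\min\{1,h/r\}1_U$.

For the last one we may assume that $C\delta\le r\le h_U/2$ with $C$ large. Divide $[r/2,r]$ into about $(r/\delta)^{1/2}$ intervals of equal length $b\asymp(r\delta)^{1/2}$. By \eqref{heinze} and the first bound, one of the corresponding bands $\mathcal B\subset U$ satisfies
\[
\delta\int_{\mathcal B}\big(|\nabla w_e|^2+\eps^{-1}|v\cdot\nabla w_e|^2\big)\le C(\delta/r)^{1/2}=:\tilde\eta^2 .
\]
Repeat the proof of Lemma~\ref{lem:osc} for the middle streamline of $\mathcal B$, with $\tilde\eta$ in place of $\eta$. The bounds \eqref{chain} and \eqref{jump} for the middle half of $\mathcal B$ use only this integral. In Step 3 they suffice on the event that the supremum in \eqref{Hmove} is at most $b/4$. The complementary event has probability at most $C\delta/b$, and $w_e$ has bounded oscillation on $\cQ$. Hence the oscillation on the middle streamline is at most $C(\tilde\eta+\delta/b)\le C(\delta/r)^{1/4}$. The maximum principle extends this bound to $U_r$.

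Replacing $H$ by $-H$ gives the statements for $w^*$.
\end{proof}

\section{Proof of Theorem~\ref{thm:rate}}\label{sec:rate}

Since $\Delta_\eps\le2$, we may assume that $0<|k|\le k_0$ for a small fixed $k_0$. Put
\[
\kappa=\tfrac12k\cdot D_\eps k\asymp|k|^2/\delta,\qquad F(t,y)=\E e^{-\kappa L^y_t},\qquad e_k(x)=e^{ik\cdot x},
\]
and let $P_t$ be the semigroup of $X^{x,\eps}$. Then $\Delta_\eps(t,k)=\|P_te_k-e_kF(t)\|_\infty$. We first estimate the time derivatives of $F$. We then correct $e_kF$ by solving an elliptic equation at each time, and conclude by Duhamel's formula.

We shall use the following properties of $\ell=\ell(s)$. The ratio $\ell/\sqrt s$ increases, the ratio $\ell/s$ decreases, and $\ell(t_\eps)\asymp\delta$. For $s\le1$ we have $s\asymp\ell^2\log(2+1/\ell)$, and for $s\ge1$ we have $s\asymp\ell$.

\begin{lemma}\label{lem:graph}
Let $a(s)=\min\{1,\kappa\ell(s)\}$. For $j=0,1,2$ and $s>0$,
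\[
|\partial_s^j(1-F(s))|\le Ca(s)\,s^{-j}\exp\big(-c\sqrt{h/\ell(s)}\big),
\]
where $c$ and $C$ do not depend on $\kappa$.
\end{lemma}

\begin{proof}
Let $\lambda\neq0$ satisfy $|\arg\lambda|\le3\pi/4$. Write $s=1/|\lambda|$ and $\ell=\ell(s)$. For $\alpha,\beta\ge0$ we have $|\alpha+\lambda\beta|\asymp\alpha+|\lambda|\beta$. By the Lax--Milgram lemma, there are a unique $\psi=\psi_\lambda\in\cF$ with $\psi(O)=1$ and a number $\Psi(\lambda)$ such that
\begin{equation}\label{psi}
\cE(\psi,f)+\lambda\int\psi f\,dm=\Psi(\lambda)f(O),\qquad f\in\cF .
\end{equation}
For positive $\lambda$, $\Psi(\lambda)$ is the minimum of $\cE(f,f)+\lambda\|f\|_2^2$ over real $f$ with $f(O)=1$. Taking $f=\bar\psi$ in \eqref{psi}, and then $f=\psi_{|\lambda|}$, we get
\[
|\kappa+\Psi(\lambda)|\ge c\,(\kappa+\Psi(|\lambda|)),\qquad|\Psi(\lambda)|\le C\Psi(|\lambda|).
\]

We claim that $\Psi(1/s)\asymp1/\ell$. For small $s$, the upper bound comes from $f=(1-h/\ell)_+$. For the lower bound, either $f\ge1/2$ on $\{h\le\ell\}$, and then $s^{-1}\|f\|_2^2\ge c/\ell$, or $f$ drops below $1/2$ there, and then $\cE(f,f)\ge c/\ell$. For $s$ bounded away from zero, use $\Psi(1/s)\le1/s$ and the concavity of $\Psi$.

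Put $\omega=1+h/\ell$. Since $\log(2+1/\ell)\le\log(2+1/h)+h/\ell$, we have
\begin{equation}\label{weight}
\frac1{\ell^2\omega}\le\frac{CT(h)}s .
\end{equation}
Take $f=\bar\psi e^{2\beta\sqrt\omega}$ in \eqref{psi}. By \eqref{weight}, the term with the derivative of the weight can be absorbed if $\beta>0$ is a small constant. Therefore, on each edge,
\[
\int\big(q|\psi'|^2+s^{-1}T|\psi|^2\big)e^{2\beta\sqrt\omega}\,dh\le C/\ell .
\]
For small $s$ and $h\le h_U/2$, apply the inequality $\sup|\psi|^2\le C(\ell\int|\psi'|^2+\ell^{-1}\int|\psi|^2)$ on intervals of length $\ell$. With \eqref{weight}, it gives $|\psi|^2\le C\omega e^{-2\beta\sqrt\omega}$. For $s$ bounded away from zero, the energy bound gives $|\psi|\le C$ outside $K$. On $K$ we have $q\psi'=-2\lambda\int_{U_h}\psi\,dx$, so
\[
|\psi'|\le Cs^{-1}(h_U-h)^{-1/2}\|\psi\|_{L^2(K)}\le C(h_U-h)^{-1/2}(s\ell)^{-1/2}e^{-c/\sqrt\ell}.
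\]
Altogether, $|\psi_\lambda|\le C\exp(-c\sqrt{h/\ell(1/|\lambda|)})$ on $G$.

By \eqref{limres} and \eqref{psi}, the Laplace transform of $1-F$ is $\kappa\psi_\lambda/(\lambda(\kappa+\Psi(\lambda)))$. The semigroup $\bar S^\kappa_t$ is self-adjoint, so for every $s>0$,
\[
\partial_s^j(1-F(s))=\frac1{2\pi i}\int\lambda^{j-1}e^{\lambda s}\frac{\kappa\,\psi_\lambda}{\kappa+\Psi(\lambda)}\,d\lambda ,
\]
where the contour is the boundary of $\{|\arg\lambda|\le3\pi/4,\ |\lambda|\ge1/s\}$. On this contour $\ell(1/|\lambda|)\le\ell(s)$, and the lemma follows.
\end{proof}

Let $E_s=s^{-1}\exp(-c\sqrt{h/\ell(s)})$, with $c$ as in Lemma~\ref{lem:graph}. Then
\begin{equation}\label{atom}
\|E_s\|_1+\|E_s\|_{L^\infty(K)}\le C/\ell,\qquad\cG E_s\le C\min\{1,h/\ell\},\qquad\cG\big((\ell/h)^{1/4}E_s\big)\le C .
\end{equation}
For $s\ge1$, this follows from $E_s\le C/\ell$. For $s\le1$, the substitution $h=\ell z$ shows that the integrals of $E_s$ and $(\ell/h)^{1/4}E_s$ over $U_r$ are at most $C\ell^{-1}e^{-c'\sqrt{r/\ell}}$. Both functions are at most $Ce^{-c'/\sqrt\ell}$ on $K$, and \eqref{atom} follows.

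We now choose a phase that is constant on streamlines. Let $V=e^{ik\cdot w^*}$. Off $\cL$, define $\Theta=1/\langle\bar V\rangle$, where $\langle\cdot\rangle$ is the time average over the streamline. This function is $k$-periodic. If $k_0$ is small, Lemma~\ref{lem:corr} gives
\begin{equation}\label{phase}
|V-e_k|+|\Theta-e_k|\le C|k|,\qquad|\Theta-V(x_U)|\le C|k|(\delta/h)^{1/4}\quad\text{in each cell }U .
\end{equation}
On $k$-periodic functions, $-A$ is coercive and hence invertible.

\begin{lemma}\label{lem:bloch}
Let $s\ge t_\eps$ and $\sigma=\delta/\ell(s)$. Let $\phi$ be a function on $G$ with $|\phi|\le E_s$, and put $b=\kappa^{-1}\int\phi\,dm$. The $k$-periodic solution of $Ag=-\Theta\phi$ satisfies
\[
\|g-\Theta(b+\cG\phi)\|_\infty\le C\Big(|k||b|+|k|\sigma^{1/4}+\sqrt{\sigma(1+|b|)}\Big).
\]
\end{lemma}

\begin{proof}
Denote the left-hand side by $\mathfrak e$. We work on a fixed union $\Omega$ of cells, one from each translation class, and we fix $x_0\in\cL$. On $\Omega$, both $V$ and $\Theta$ equal $1+O(|k|)$. Note that $\sigma\le C$ and $t_\eps/s\le C\sigma$.

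By \eqref{atom}, $\|g\|_\infty\le C(1+|b|)+\mathfrak e$ and $\|\nabla g\|_2^2\le2\|\Theta\phi\|_1\|g\|_\infty\le C\|g\|_\infty/\ell$. By \eqref{atom} and \eqref{phase}, in each cell
\[
|\cG(\Theta\phi)-\Theta\cG\phi|\le\big|\cG\big((\Theta-V(x_U))\phi\big)\big|+|\Theta-V(x_U)|\,|\cG\phi|\le C|k|\sigma^{1/4}.
\]
The function $g$ is admissible, so Theorem~\ref{thm:cell} gives
\begin{equation}\label{almost}
g=g(x_0)+\Theta\,\cG\phi+O(\mathfrak r)\quad\text{on }\Omega,\qquad\mathfrak r=\sqrt{\sigma(1+|b|+\mathfrak e)}+|k|\sigma^{1/4}.
\end{equation}

It remains to find $g(x_0)$. By \eqref{adj}, $\mu=(2\kappa)^{-1}|\nabla(k\cdot w^*)|^2dx$ is a probability measure on $\cT$. We have $A^*\bar V=-\frac12|\nabla(k\cdot w^*)|^2\bar V$ and $\langle\Theta\bar V\rangle=1$. Testing the equation for $g$ against $\bar V$ therefore yields the exact identity
\[
b=\int g\bar V\,d\mu .
\]
By Lemma~\ref{lem:corr}, $\mu(h>r)\le C\delta/r$. Hence $\int|\cG\phi|\,d\mu\le C\int\sqrt{h/\ell}\,d\mu\le C\sqrt\sigma$. Inserting \eqref{almost} into the identity, we get $b=g(x_0)(1+O(|k|))+O(\mathfrak r)$. So $g(x_0)=b+O(|k||b|+\mathfrak r)$, and $\mathfrak e\le C(|k||b|+\mathfrak r)$. The term $\sqrt{\sigma\mathfrak e}$ is absorbed by Young's inequality.
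\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:rate}. Part 1.} For $s\ge t_\eps$, let $g_s$ be the $k$-periodic solution of $Ag_s=\Theta\,\partial_sF(s)$, and put $R_s=g_s-\Theta F(s)$. Then
\begin{equation}\label{resid}
(\partial_s-A)g_s=\partial_sR_s .
\end{equation}
The function $F$ satisfies
\[
\cE(F,f)+\kappa F(O)f(O)=-\int f\,\partial_sF\,dm,\qquad f\in\cF .
\]
Taking $f=1$, and then $f$ supported in one edge, we see that $F=\kappa^{-1}\int\phi\,dm+\cG\phi$ with $\phi=-\partial_sF$. The same holds for $\partial_sF$ with $\phi=-\partial_s^2F$.

Write $a=a(s)$ and $p=\kappa\ell(s)$, so that $a=\min\{1,p\}$ and $\sigma\le C|k|^2/p$. By Lemma~\ref{lem:graph}, we may apply Lemma~\ref{lem:bloch} to $\phi=-\partial_sF/(Ca)$. Here $|b|\le C/a$, because $0\le F\le1$. We obtain
\begin{equation}\label{Rsmall}
\|R_s\|_\infty\le C(|k|+\sqrt{a\sigma})\le C|k| .
\end{equation}
We may also apply it to $\phi=-s\,\partial_s^2F/(Ca)$. Now $|b|\le C$ by Lemma~\ref{lem:graph}, and $|b|\le C/p$ by \eqref{atom}. Hence
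\[
s\|\partial_sR_s\|_\infty\le C|k|\big(\min\{p,1/p\}^{1/2}+\sigma^{1/4}\big).
\]
Since $ds/s\le2\,d\ell/\ell$ and $\ell(t_\eps)\asymp\delta$, it follows that
\begin{equation}\label{Rint}
\int_{t_\eps}^\infty\|\partial_sR_s\|_\infty\,ds\le C|k| .
\end{equation}

We treat the initial time interval separately. We have $a(t_\eps)\le C|k|^2$. By Lemma~\ref{lem:graph}, \eqref{phase} and \eqref{Rsmall}, for $t\le t_\eps$,
\[
\|1-F(t)\|_\infty\le C|k|^2,\qquad\|g_{t_\eps}-e_k\|_\infty\le C|k|,\qquad\|P_tg_{t_\eps}-g_{t_\eps}\|_\infty\le t_\eps\|Ag_{t_\eps}\|_\infty\le C|k|^2 .
\]
Thus $\|P_te_k-g_{t_\eps}\|_\infty\le C|k|$ for $t\le t_\eps$, which proves Part 1 for these times. For $t>t_\eps$, Duhamel's formula and \eqref{resid} give
\[
\|P_te_k-g_t\|_\infty\le\|P_{t_\eps}e_k-g_{t_\eps}\|_\infty+\int_{t_\eps}^t\|\partial_sR_s\|_\infty\,ds\le C|k| .
\]
Finally, $\|g_t-e_kF(t)\|_\infty\le C|k|$ by \eqref{phase} and \eqref{Rsmall}.

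\medskip
\noindent\emph{Part 2.} The reason for the lower bound is that $P_te_k$ is nearly constant along streamlines, while $e_kF$ is not. Let $\mathfrak e=\sup_{t\in[s,2s]}\Delta_\eps(t,k)$. If $c$ is small, then $|k|$ is small and, by Lemma~\ref{lem:graph}, $F\ge1/2$ on $[s,2s]$. The energy $\cE(F,F)+\kappa F(O)^2$ decreases in time, so $\|\nabla F\|_2\le C|k|\delta^{-1/2}$.

Fix a smooth, non-zero first integral $\beta\ge0$ that is compactly supported in one cell. Put $e=k/|k|$ and $\varphi=\beta\,v\cdot e$. Let $\zeta$ be a smooth probability density supported in $(s,2s)$, with $\int|\zeta'|\le C/s$. The equation for $P_te_k$ gives
\begin{equation}\label{lower}
\iint\zeta\,P_te_k\;v\cdot\nabla\varphi\,dx\,dt=\eps\iint P_te_k\,\big(\tfrac12\zeta\Delta\varphi+\zeta'\varphi\big)\,dx\,dt .
\end{equation}
On the support of $\beta$ we have $e_k=1+O(|k|)$, and
\[
\int e_kF\,v\cdot\nabla\varphi\,dx=-i|k|\int e_kF\beta\,(v\cdot e)^2dx .
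\]
So the left-hand side of \eqref{lower} has modulus at least $c'|k|-C\mathfrak e$. On the other hand, $\int F\varphi\,dx=0$, since $v$ has mean zero on each closed streamline, and $|\int F\Delta\varphi\,dx|\le C\|\nabla F\|_2$. So the right-hand side has modulus at most $C\eps(\delta^{-1/2}+1/s)(|k|+\mathfrak e)$. As $\eps/s\le1/|\log\eps|$, we conclude that $\mathfrak e\ge c|k|$ for small $\eps$. \qed

\section{Proofs of the PDE results}\label{sec:pde}

\noindent\emph{Proof of Theorem~\ref{thm:pde}. Part 1.} Take $\phi=1$ in \eqref{semigroup}, and recall that $D_\eps^{-1/2}(w(x)-x)\to0$ uniformly. The difference between the characteristic functions of $D_\eps^{-1/2}(X^{x,\eps}_t-x)$ and $\tilde W_{L^{\Gamma(x)}_t}$ then tends to zero at each $\xi$, uniformly in $x\in\R^2$ and $t\le T$. The laws of the latter variables form a tight family, since $\E L^y_t\le e^T\|g_1\|_\infty$. By L\'evy's continuity theorem, applied along subsequences, the bounded Lipschitz distance between the two laws tends to zero uniformly in $x$ and $t\le T$. The translates of $f$ are uniformly bounded and uniformly equicontinuous, so the claim follows.

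\medskip
\noindent\emph{Part 2.} By Fubini's theorem,
\[
|\theta(t,x)-\bar\theta(t,x)|\le\int\Delta_\eps(t,\xi/R)\,|\hat f(\xi)|\,d\xi ,
\]
and we apply Part 1 of Theorem~\ref{thm:rate}. \qed

\begin{thebibliography}{99}
\small

\bibitem{BRa} F. Barret and O. Raimond. An averaging principle for stochastic flows and convergence of non-symmetric Dirichlet forms. arXiv:2003.07587.

\bibitem{BvR} F. Barret and M.-K. von Renesse. Averaging principle for diffusion processes via Dirichlet forms. arXiv:1307.4248.

\bibitem{BKNR} H. Berestycki, A. Kiselev, A. Novikov and L. Ryzhik. The explosion problem in a flow. \emph{J. Anal. Math.} 110 (2010). arXiv:0907.5230.

\bibitem{BG} M. Briane and P. G\'erard. A drift homogenization problem revisited. arXiv:1006.3296.

\bibitem{EK} S. Ethier and T. Kurtz. \emph{Markov Processes: Characterization and Convergence.} Wiley, 1986.

\bibitem{FKR} A. Fannjiang, A. Kiselev and L. Ryzhik. Quenching of reaction by cellular flows. \emph{Geom. Funct. Anal.} 16 (2006).

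\bibitem{FP} A. Fannjiang and G. Papanicolaou. Convection enhanced diffusion for periodic flows. \emph{SIAM J. Appl. Math.} 54 (1994).

\bibitem{FW} M. Freidlin and A. Wentzell. Diffusion processes on graphs and the averaging principle. \emph{Ann. Probab.} 21 (1993).

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda. \emph{Dirichlet Forms and Symmetric Markov Processes.} Second edition, de Gruyter, 2011.

\bibitem{GSV} N. Glatt-Holtz, V. \v{S}ver\'ak and V. Vicol. On inviscid limits for the stochastic Navier--Stokes equations and related models. arXiv:1302.0542.

\bibitem{HIKNP} M. Hairer, G. Iyer, L. Koralov, A. Novikov and Z. Pajor-Gyulai. A fractional kinetic process describing the intermediate time behaviour of cellular flows. \emph{Ann. Probab.} 46 (2018). arXiv:1607.01859.

\bibitem{HKP} M. Hairer, L. Koralov and Z. Pajor-Gyulai. From averaging to homogenization in cellular flows -- an exact description of the transition. \emph{Ann. Inst. H. Poincar\'e Probab. Stat.} 52 (2016), 1592--1613.

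\bibitem{He} S. Heinze. Diffusion-advection in cellular flows with large Peclet numbers. \emph{Arch. Ration. Mech. Anal.} 168 (2003).

\bibitem{IKNR} G. Iyer, T. Komorowski, A. Novikov and L. Ryzhik. From homogenization to averaging in cellular flows. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 31 (2014), 957--983.

\bibitem{IN} G. Iyer and A. Novikov. Anomalous diffusion in fast cellular flows at intermediate time scales. \emph{Probab. Theory Related Fields} 164 (2016). arXiv:1406.3881.

\bibitem{Ko} L. Koralov. Random perturbations of 2-dimensional Hamiltonian flows. \emph{Probab. Theory Related Fields} 129 (2004). arXiv:0903.0436.

\bibitem{RZ} L. Ryzhik and A. Zlato\v{s}. KPP pulsating front speed-up by flows. \emph{Commun. Math. Sci.} 5 (2007). arXiv:math/0701900.

\bibitem{SSSZ} G. Seregin, L. Silvestre, V. \v{S}ver\'ak and A. Zlato\v{s}. On divergence-free drifts. \emph{J. Differential Equations} 252 (2012). arXiv:1010.6025.

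\bibitem{YPP} W. Young, A. Pumir and Y. Pomeau. Anomalous diffusion of tracer in convection rolls. \emph{Phys. Fluids A} 1 (1989).

\bibitem{Za} F. Zapolsky. Reeb graph and quasi-states on the two-dimensional torus. \emph{Israel J. Math.} 188 (2012).

\end{thebibliography}

\end{document}
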